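\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\OO{\mathcal{O}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fz{\mathfrak{z}}
\newcommand\Sl{\mathfrak{sl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{nteo}{Theorem}
\newtheorem{ncor}[nteo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{ndef}{Definition}
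\newtheorem*{nobs}{Remark}
\newtheorem{deff}[prop]{Definition}
\newtheorem{ej}[prop]{Example}

\title{Conjugacy limits and one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a closed subgroup of a semisimple Lie group $G$. We answer in the negative the question whether every limit of conjugates of $H$ can be reached by conjugating along a one-parameter subgroup of $G$. For the positive diagonal subgroup of $\SL_n(\RR)$ the answer is sharp: all of its limits can be reached in this way if and only if $n\leq 5$. We also construct a connected algebraic subgroup of $\SL_n(\RR)$ with a limit that is not reached by any finite chain of one-parameter limits.
\end{abstract}

\section{Introduction}

Let $G$ be a connected real semisimple linear group and $H\subseteq G$ a closed subgroup. A closed subgroup $L$ is called a \emph{conjugacy limit} of $H$ if some sequence $g_kHg_k^{-1}$ converges to $L$ in the Chabauty topology. These limits describe the ways in which one homogeneous geometry can turn into another inside a larger one.

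\begin{ndef}
The subgroup $L$ is a \emph{one-parameter limit} of $H$ if there are a conjugate $H'$ of $H$, an element $X$ of the Lie algebra $\g$ of $G$ and real numbers $t_k\to\infty$ such that $e^{t_kX}H'e^{-t_kX}\to L$. The same terms apply to subalgebras, with convergence taken in the Grassmannian.
\end{ndef}

Cooper, Danciger and Wienhard \cite{CDW} classified the conjugacy limits of symmetric subgroups by showing that all of them are one-parameter limits. The most studied subgroup outside this class is the group $C_n\subseteq\SL_n(\RR)$ of positive diagonal matrices. Its limits were examined by Haettel \cite{Ha} and Leitner \cite{Le1,Le2}, and over the complex numbers by Iliev and Manivel \cite{IM}. For $n=3$ they are again one-parameter limits \cite{Le1}. This work leaves open whether every conjugacy limit is a one-parameter limit, in general and for $C_n$ in particular. Our first result settles both questions.

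\begin{nteo}\label{main1}
If $n\leq 5$, every conjugacy limit of $C_n$ is a one-parameter limit, and $X$ can be taken diagonalizable over $\RR$. If $n\geq 6$, then $C_n$ has a unipotent conjugacy limit which is not a one-parameter limit of $C_n$.
\end{nteo}

The failure spreads to the split groups of types $B_r,C_r,D_r$ with $r\geq6$, and $E_6,E_7,E_8$.

\begin{ncor}\label{cor}
Suppose that $\g$ is split and that its Dynkin diagram has a subdiagram of type $A_5$. Then a split Cartan subalgebra of $\g$ has a conjugacy limit which is not a one-parameter limit of it.
\end{ncor}

The group constructed for Theorem \ref{main1} is reached from $C_n$ by two successive one-parameter limits. One could therefore hope for a positive answer when finitely many steps are allowed. For general subgroups this fails too.

\begin{nteo}\label{main2}
For every $n\geq 31$ there are closed connected solvable subgroups $H,L\subseteq\SL_n(\RR)$, both identity components of algebraic groups, with the following properties. The group $L$ is a conjugacy limit of $H$, but there is no chain
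\[H=L_0,\ L_1,\ \dots,\ L_r=L\]
in which each group is a one-parameter limit of the previous one.
\end{nteo}

The proofs take place in the variety of subalgebras. In each counterexample a subalgebra encodes a geometric object, and we recover enough of that object from the subalgebra to control the flows converging to it. For Theorem \ref{main1} the object is a finite subscheme of the plane with a curvilinear point of length three. For Theorem \ref{main2} it is a configuration of subspaces, and the obstruction is a rate of convergence.

\begin{nobs}
It is classical that a point in an orbit closure need not be reached by a cocharacter; see \cite{Po}, and \cite{Bu} for degenerations of Lie brackets. This does not decide the present question, because $X$ may be nilpotent. In an affine variety such flows have closed orbits. In the Grassmannian they do produce new limits, and most of our work goes into excluding them.
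\end{nobs}

\begin{nobs}
Over $\mathbb C$, the limits of the diagonal algebra for $n\leq5$ were determined in \cite{IM,LM} and classified in \cite{JJ}. The point of the positive half of Theorem \ref{main1} is that a single real flow suffices. We do not decide whether every limit of $C_n$ is reached by a finite chain.
\end{nobs}

\section{Preliminaries}

We begin with three elementary facts about convergence.

\begin{lema}\label{dim}
Let $L_k\to L$ be closed subgroups of $G$ with $\dim L_k=d$. Then $\dim L\geq d$, and if equality holds the Lie algebras converge in $\Gr(d,\g)$.
\end{lema}
\begin{proof}
If $Y_k\in\operatorname{Lie}L_k$ converge to $Y$, then $e^{sY}\in L$ for all $s$. So $\operatorname{Lie}L$ contains every accumulation point of the sequence $\operatorname{Lie}L_k$.
\end{proof}

\begin{lema}\label{flow}
Let $\fl$ be a one-parameter limit of a subalgebra $\h\subseteq\g$. Then there are a conjugate $\h'$ of $\h$ and an $X\in\g$ with real eigenvalues such that
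\[\operatorname{dist}\big(\Ad(e^{tX})\h',\fl\big)=O(1/t)\quad\text{as }t\to\infty.\]
In particular $[X,\fl]\subseteq\fl$.
\end{lema}
\begin{proof}
Write the given generator as $X_e+X$, where $X_e$ is elliptic, $X$ has real eigenvalues and $[X_e,X]=0$. Along a subsequence $e^{t_kX_e}$ converges to an element commuting with $X$, which we absorb into $\h'$. The Pl\"ucker vector of $\Ad(e^{tX})\h'$ is a finite sum $\sum e^{\lambda t}t^jp_{\lambda,j}$ with $\lambda\in\RR$. Dividing by the dominant factor $e^{\lambda t}t^j$ gives convergence with error $O(1/t)$. The limit is fixed by the flow.
\end{proof}

Let $V$ be a real vector space and $S\in\End V$ a diagonalizable operator, so that $V$ and $\End V$ are graded by the eigenvalues of $S$ and $\ad S$. For a subspace $A\subseteq\End V$ put
\[\gr_SA=\lim_{t\to\infty}e^{tS}Ae^{-tS}.\]
This is the span of the components of top degree of the elements of $A$.

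\begin{lema}\label{merge}
If $S,S'$ are diagonalizable and commute, then $\gr_{S'}\gr_SA=\gr_{MS+S'}A$ for $M\gg0$.
\end{lema}
\begin{proof}
Both sides select the same component of the Pl\"ucker vector of $A$, namely the largest one in the lexicographic order on the weights of $(S,S')$.
\end{proof}

\subsection{Limits of the diagonal algebra}

Let $\dim V=n$. We say that a subalgebra $D\subseteq\End V$ is \emph{split} if it consists of all the operators which are diagonal in some basis. Let $\cA_n\subseteq\Gr(n,\End V)$ be the closure of the set of split algebras. Each $A\in\cA_n$ is a commutative associative unital algebra of operators with real eigenvalues. We attach to it the group
\[C(A)=\{g\in A\mid \det g=1,\ g\text{ has positive eigenvalues}\}=\exp(A\cap\Sl_n).\]

If $A_k\to A$, the first description shows that limits of elements of the $C(A_k)$ lie in $C(A)$. The second shows that all of $C(A)$ arises in this way. Thus $A\mapsto C(A)$ is continuous. It is also injective, and $\cA_n$ is compact. Hence it is an equivariant homeomorphism onto the space of conjugacy limits of $C_n$ (compare \cite{Ha}), and we may prove Theorem \ref{main1} inside $\cA_n$.

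\begin{deff}
An algebra $A\subseteq\End V$ is a \emph{graded limit} if $A=\gr_SD$ for some split $D$ and some diagonalizable $S$.
\end{deff}

Graded limits are one-parameter limits. Their class is closed under conjugation, transposition and block sums.

\begin{ej}\label{filtered}
Give the algebra $\RR^n$ of functions on $n$ points an increasing multiplicative filtration. Choose a grading of the underlying space which splits it. The graded limit of the regular representation of $\RR^n$ is then the regular representation of the associated graded algebra. For a set $Y\subseteq\RR^e$ of $n$ points, one may use the filtration by the weighted degree of polynomials.
\end{ej}

\begin{ej}\label{hankel}
Let $V=\RR^n$, let $c\in V$ take $n$ distinct values, and let $D$ be the algebra of multiplication operators. Choose a nonzero linear form $\lambda$ which kills $1,c,\dots,c^{n-2}$. For $1\leq r\leq n-2$, the forms $v\mapsto\lambda(c^jv)$ with $0\leq j\leq n-2-r$ are coordinates on $V/\langle1,\dots,c^r\rangle$. Multiplication by $d$ induces a map
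\[\langle1,c\rangle\longrightarrow V/\langle1,\dots,c^r\rangle\]
with matrix $(\lambda(c^{i+j}d))$. The pairing $\lambda(vw)$ is nondegenerate, so these maps form the full space of Hankel matrices.
\end{ej}

\section{The diagonal subgroup}

\subsection{A limit which is not reached}

Fix $n\geq6$. Let $\Gamma$ be the subscheme of the real affine plane consisting of
\begin{itemize}
\item the point $p_0=(0,0)$ with the structure $\RR[z]/(z^3)$, where $x=z$ and $y=z^2$;
\item the reduced points $p_1=(1,0)$, $p_2=(0,1)$, $p_3=(1,1)$, and any further distinct real points $p_4,\dots,p_{n-3}$.
\end{itemize}
A polynomial of degree at most two vanishing on the first piece has the form $a(y-x^2)+bxy+cy^2$. Evaluation at $p_1,p_2,p_3$ gives $a=b=c=0$. Thus
\[\tag{$*$}\text{no nonzero polynomial of degree at most two vanishes on }\Gamma.\]

Let $B\simeq\RR[z]/(z^3)\times\RR^{n-3}$ be the coordinate ring of $\Gamma$. We write $\fm_i$ for the maximal ideal of $p_i$ and $\RR\delta_i$ for its annihilator. Put $U=\langle1,x,y\rangle\subseteq B$ and $Q=B/U$. Each $c\in B$ defines
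\[w_c:U\to Q,\qquad u\mapsto\overline{cu}.\]
If $w_c=0$ then $c,cx\in U$, so $c$ is constant by $(*)$. Hence $W=\{w_c\mid c\in B\}$ has dimension $n-1$. We regard $\Hom(U,Q)$ as a space of endomorphisms of $V=U\oplus Q$ vanishing on $Q$, and we set
\[A=\RR\cdot1\oplus W.\]

Let $P$ be the projection onto $Q$ along $U$. A choice of complement to $U$ identifies $V$ with $B$, and then $A=\gr_PB$. Moreover $B\simeq\RR[z]/(f)$ for a polynomial $f$ with real roots. Perturbing $f$ to have simple real roots shows that $B\in\cA_n$. Therefore $A\in\cA_n$, and $C(A)=1+W$ is a unipotent conjugacy limit of $C_n$.

\begin{lema}\label{rank}
The elements of rank one in $W$ are the nonzero multiples of the $n-2$ maps $w_{\delta_i}=\overline{\delta_i}\otimes\operatorname{ev}_{p_i}$. The space
\[W_i=\{w\in W\mid w(U\cap\fm_i)\subseteq\RR\overline{\delta_i}\}\]
has dimension at most $2$ for $i=0$, and dimension $1$ for $i>0$.
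\end{lema}
\begin{proof}
Suppose that $w_c\neq0$ kills two independent elements $\ell_1,\ell_2\in U$, say $c\ell_j=m_j\in U$. Then $\ell_1m_2=\ell_2m_1$ in $B$. By $(*)$ this is an identity of polynomials. After homogenizing, it gives $m_j=\lambda\ell_j$ for a constant $\lambda$. So $c-\lambda\neq0$ is killed by $\ell_1$ and $\ell_2$. These must then vanish at some $p_i$ and generate $\fm_i$, whence $c-\lambda\in\RR\delta_i$.

Now let $w_c\in W_i$ and let $\ell_1,\ell_2$ be a basis of $U\cap\fm_i$. Write $c\ell_j=m_j+\alpha_j\delta_i$ with $m_j\in U$. Since $\ell_j\delta_i=0$, we again have $\ell_1m_2=\ell_2m_1$ and $m_j=\lambda\ell_j$. Thus $c-\lambda$ is killed by $\fm_i^2$. The annihilator of $\fm_i^2$ has dimension $2$ for $i=0$ and dimension $1$ otherwise.
\end{proof}

\begin{lema}\label{normalizer}
If $X\in\End V$ satisfies $[X,A]\subseteq A$, then $X\in\RR\cdot1\oplus\RR P\oplus\Hom(U,Q)$.
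\end{lema}
\begin{proof}
Taking traces gives $[X,W]\subseteq W$. The images of the elements of $W$ span $Q$, so $X$ preserves $Q$. Let $\alpha$ and $\beta$ be the induced operators on $V/Q=U$ and on $Q$. We have to show that both are scalar.

The flow of $X$ fixes each of the finitely many lines of Lemma \ref{rank}. So $\operatorname{ev}_{p_0},\dots,\operatorname{ev}_{p_3}$ are eigenvectors of the transpose of $\alpha$. No three of these points are collinear, and therefore $\alpha$ is scalar.

It follows that $\beta W\subseteq W$. Define a linear map $\varphi:B\to\fm_0$ by $\beta w_c=w_{\varphi(c)}$. Then $\varphi(1)=0$, and evaluation at $1$ gives $\beta(\overline c)=\overline{\varphi(c)}$. Evaluation at $u\in U$ now gives
\[\varphi(cu)\equiv u\,\varphi(c)\pmod U.\]
In particular $\varphi(x),\varphi(y)\in U\cap\fm_0$ are linear forms in $x,y$, and $x\varphi(y)\equiv y\varphi(x)$. By $(*)$ we get $\varphi(x)=\lambda x$ and $\varphi(y)=\lambda y$. Replacing $\beta$ by $\beta-\lambda$, we may assume $\lambda=0$.

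Suppose that $\varphi$ kills the monomials of some degree $d\geq1$. Then the elements $f_j=\varphi(x^{d+1-j}y^j)$ are linear forms, and $yf_j\equiv xf_{j+1}$ for $0\leq j\leq d$. By $(*)$ these are polynomial identities. They imply $y^{d+1}f_0=x^{d+1}f_{d+1}$, so $f_0=0$ and then every $f_j$ vanishes. By induction $\varphi=0$, and so $\beta=0$.
\end{proof}

\begin{prop}\label{negative}
The algebra $A$ is not a one-parameter limit of a split algebra.
\end{prop}
\begin{proof}
Otherwise Lemma \ref{flow} gives a split $D$ and an $X$ normalizing $A$ such that $e^{tX}De^{-tX}\to A$. By Lemma \ref{normalizer} we may take $X=\sigma P+N$ with $N\in\Hom(U,Q)$.

Suppose first that $\sigma\neq0$. Conjugation by $1+N/\sigma$ fixes $A$ and takes $X$ to $\sigma P$, so we may assume $A=\gr_{\sigma P}D$. If $\sigma<0$, then $\Hom(U,Q)$ is the part of lowest degree of $\End V$. This forces $D\subseteq\RR\cdot1\oplus\Hom(U,Q)$, which is absurd. If $\sigma>0$, then $W$ is spanned by the components in $\Hom(U,Q)$ of the primitive idempotents of $D$. These components have rank at most one. By Lemma \ref{rank} they span a space of dimension at most $n-2$, a contradiction.

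We are left with $X=N$, for which $N^2=0$. Let $e_k=v_k\otimes f_k$, $1\leq k\leq n$, be the primitive idempotents of $D$. Their conjugates are
\[e_k(t)=(v_k+tNv_k)\otimes(f_k-tf_kN).\]
The line $\RR e_k(t)$ converges to a line in $A$ spanned by an operator of rank one. Elements of $A\setminus W$ are invertible, so this line is $\RR w_{\delta_i}$ for some $i$. Let $J_i$ be the set of indices $k$ with this limit.

Fix $i$, write $w_{\delta_i}=a\otimes b$ and put $T=a\otimes V^*+V\otimes b$. Then $W\cap T\subseteq W_i$. For $k\in J_i$ we have $Nv_k\in\RR a$ and $f_kN\in\RR b$, and hence
\[e_k(t)\equiv e_k\pmod T.\]
Let $M_i\subseteq A$ be the limit of the spaces $\langle e_k(t)\mid k\in J_i\rangle$, which have dimension $|J_i|$. Take $w\in M_i\cap W$ and write $w=\lim\sum_{k\in J_i}c_k(t)e_k(t)$. The $c_k(t)$ are eigenvalues of operators converging to a nilpotent one, so they tend to zero. Reducing modulo $T$ we obtain $w\in T$. Thus $M_i\cap W\subseteq W_i$.

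If $J_i$ contained every index we would get $W\subseteq W_i$, against Lemma \ref{rank}. So $M_i$ consists of singular operators, which means that $M_i\subseteq W$. We conclude that
\[n=\sum_i|J_i|\leq\sum_i\dim W_i\leq2+(n-3),\]
which is false.
\end{proof}

\subsection{Small dimensions}

The next statement supplies the other half of Theorem \ref{main1}.

\begin{prop}\label{positive}
Let $A\subseteq\End V$ be a commutative local algebra with residue field $\RR$ and $\dim A=\dim V=n\leq5$. Then $A$ is a graded limit.
\end{prop}
\begin{proof}
Let $\fm$ be the maximal ideal and $K=\{v\in V\mid\fm v=0\}$.

\medskip\noindent\emph{Case 1: $V$ or $V^*$ is a cyclic module.}
After transposing, $V$ is the regular representation. By Example \ref{filtered} it suffices to realize $A$ as an associated graded algebra of $\RR^n$. We go through the possible Hilbert functions $(\dim\fm^j/\fm^{j+1})_j$.
\begin{itemize}
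\item For $(1,e)$ take $e+1$ affinely independent points. For $(1,1,\dots,1)$ take $n$ points on a line.
\item For $(1,e,1)$ the algebra is determined by a nonzero quadratic form on $\RR^e$, with say $p$ positive and $q$ negative squares. Choose $a_1,\dots,a_{e+2}\in\RR$ with sum zero, exactly $p+1$ of them positive and $q+1$ negative. Filter $\RR^{e+2}$ by $F_0=\RR$, $F_1=\{f\mid\sum a_if_i=0\}$ and $F_2=\RR^{e+2}$. The product on $F_1/F_0$ is the form $\sum a_if_ig_i$, which has the required signature.
\item For $(1,2,2)$ we have $A=\RR[x,y]/\big((q)+(x,y)^3\big)$ with $q$ a nonzero quadratic form. Take five real points on a nonsingular conic whose quadratic part is $q$.
\item For $(1,2,1,1)$ choose $x\in\fm$ with $x^3\neq0$ and a second generator $y$. Subtracting multiples of $x$ and $x^2$ from $y$ gives $xy=0$, and then $y^2=\varepsilon x^3$. By rescaling $x$ we may assume $\varepsilon\in\{0,1\}$. If $\varepsilon=0$, take four points on the $x$-axis and the point $(0,1)$. If $\varepsilon=1$, give $x,y$ the weights $2,3$ and take the five solutions of $xy=0$, $y^2=(x+1)(x+2)(x+3)$.
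\end{itemize}

From now on we assume that $\dim V/\fm V\geq2$ and $\dim K\geq2$.

\medskip\noindent\emph{Case 2: $\fm^2=0$.}
Here $\fm\subseteq\Hom(V/K,\fm V)$ has dimension $n-1$, while $V/K$ and $\fm V$ have dimension at most $n-2$. So both have dimension at least $2$. Since $\fm V\subseteq K$, we get $n\geq4$, and after transposing we may assume $V=V_0\oplus K$ with $\dim V_0=2$.

By Example \ref{hankel}, the algebra whose maximal ideal is the space of $(n-2)\times2$ Hankel matrices is a graded limit. By Lemma \ref{merge} it is enough to obtain $\fm$ from a $\GL(V_0)\times\GL(K)$-translate of this space by a diagonalizable flow in that group. We work with annihilators. For $n=4$ the annihilator is spanned by a $2\times2$ matrix. The Hankel space corresponds to rank two, and rank one is obtained by scaling a row to zero.

For $n=5$ the annihilator is a plane $\Pi\subseteq V_0\otimes K^*$. We view it as a map $T:\Pi\otimes V_0^*\to K^*$ from $2\times2$ matrices to a three-dimensional space. The translates of the Hankel space are those for which $\ker T$ is spanned by one matrix of rank two.

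If $\ker T$ contains a matrix $k$ of rank two, then $T=\pi T_0$ with $\ker T_0=\RR k$ and $\pi$ a projection of $K^*$. Scaling $\ker\pi$ to zero is the desired flow. Otherwise, in suitable bases, $\ker T$ is spanned by $E_{11}$ and at most one of $E_{12},E_{21}$. Then for a suitable basis $u_1,u_2,u_3$ of $K^*$, the map $T$ arises from
\[T_0:\quad E_{11}\mapsto u_1,\quad E_{22}\mapsto u_1,\quad E_{12}\mapsto u_2,\quad E_{21}\mapsto u_3\]
by setting some of these four coefficients to zero. Diagonal changes of the three bases scale the coefficients independently, so the flow exists in this case too.

\medskip\noindent\emph{Case 3: $\fm^2\neq0$.}
If $V=Ae+K$ for some $e$, evaluation at $e$ would embed $\fm$ into $\fm V$, whose dimension is too small. So $V/K$ is not cyclic. It has dimension at most $n-2$ and is not killed by $\fm$. Hence $n=5$, $\dim K=2$ and $\dim(\fm V+K)=3$. The same argument for $V^*$ gives $\dim\fm V=3$. We can therefore choose a grading
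\[V=V_0\oplus V_1\oplus V_2,\qquad V_2=K,\quad V_1\oplus V_2=\fm V,\]
with pieces of dimensions $2,1,2$.

Pick $x=x_1+x_2\in\fm$ with $x^2\neq0$, where subscripts denote degrees. The relation $xy=yx$ shows that the part of degree one of any $y\in\fm$ is a multiple of $x_1$. Thus $\fm=\RR x\oplus W'$ for a hyperplane $W'\subseteq\Hom(V_0,V_2)$ containing $x^2$. In bases for which $x^2=E_{11}$ we have
\[W'=\{(m_{ij})\mid\alpha m_{12}+\beta m_{21}+\gamma m_{22}=0\}.\]
Conjugation by $1+u$, with $u$ of degree one, adds to $x_2$ an arbitrary matrix with $m_{22}=0$. After such a conjugation, a change of $x$ modulo $W'$ and a rescaling of the bases, we are in one of two situations:
\[\text{(a)}\ \ x=x_1,\qquad\qquad\text{(b)}\ \ x=x_1+E_{22}\ \text{ and }\ \alpha=\beta=0.\]

Consider (a). Scaling the second basis vectors of $V_0$ and $V_2$ fixes $x_1$ and multiplies $(\alpha,\beta,\gamma)$ by factors $(\lambda,\mu,\lambda\mu)$. So every algebra of this type is obtained by a diagonal flow from one with $\alpha\beta\gamma\neq0$. A triangular change of basis in $V_2$ adds a multiple of $\alpha$ to $\gamma$. Hence all the algebras with $\alpha\beta\neq0$ are conjugate by maps preserving the grading. By Lemma \ref{merge} we need only realize one of them, using this grading. In Example \ref{hankel} take
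\[V_0=\langle1,c\rangle,\qquad V_1=\langle c^2\rangle,\qquad V_2=\langle c^3,c^4\rangle.\]
The graded limit contains the $2\times2$ Hankel matrices in degree two. It also contains the top component of $c$, which has degree one and nonzero square. The equation of the Hankel matrices has rank two, so $\alpha\beta\neq0$.

For (b), let $c$ take the values $0,\pm1,\pm2$, so that $c^5=5c^3-4c$. Give the basis $1,c^3,c,c^4,c^2$ the degrees $0,1,2,3,4$. Multiplication by $d$ has degree at most two exactly when $d\in\langle1,c^3,c\rangle$ and $dc^3$ has no term in $c^2$. As $c^6=5c^4-4c^2$, this means $d\in\langle1,c\rangle$. The graded limit therefore contains the whole three-dimensional space of operators of degree at least three. It also contains the top component of $c$, which acts by $1\mapsto c\mapsto c^2\mapsto0$ and $c^3\mapsto c^4\mapsto0$. This is the algebra (b), with $V_0=\langle1,c^3\rangle$, $V_1=\langle c\rangle$ and $V_2=\langle c^2,c^4\rangle$.
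\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $n\geq6$ apply Proposition \ref{negative}. For $n\leq5$ let $A=\lim D_k\in\cA_n$, with $D_k$ split, and let $\pi_j$ be the primitive idempotents of $A$. Approximate $\pi_j$ by elements of $D_k$ and pass to spectral projectors. This writes $\pi_j$ as a limit of idempotents of $D_k$, so $\dim\pi_jA\geq\operatorname{rank}\pi_j$. Summing over $j$ shows that equality holds for each $j$. Proposition \ref{positive} now applies to every block of $A$, so $A$ is a graded limit.
\end{proof}

\subsection{Other split groups}

\begin{proof}[Proof of Corollary \ref{cor}]
The subdiagram gives a Levi subalgebra $\fz\oplus\Sl_6$, which is the centralizer of some element $Z$ of its centre $\fz$. With $W$ as above for $n=6$, the subalgebra $\fl=\fz\oplus W$ is a limit of split Cartan subalgebras. Suppose that $\fc_t=\Ad(e^{tX})\fc\to\fl$, where $\fc$ is a split Cartan subalgebra and $X$ is as in Lemma \ref{flow}. The flow preserves the set $\fz$ of semisimple elements of $\fl$. A conjugacy class meets $\fz$ in a finite set, so $[X,Z]=0$.

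Choose $Z_t\in\fc_t$ tending to $Z$. The Levi subalgebra is transverse to the orbit of $Z$, so there are $\gamma_t\to1$ with $\Ad(\gamma_t^{-1})Z_t\in\fz\oplus\Sl_6$. For large $t$ the centralizer of this element lies in $\fz\oplus\Sl_6$. Hence so does $\Ad(\gamma_t^{-1})\fc_t$, which must then contain $Z$. Thus $\fc_t$ contains conjugates of $Z$ tending to $Z$.

Only finitely many conjugates of $Z$ lie in $\fc$. So one of them, say $Z'$, satisfies $\Ad(e^{t_k X})Z'\to Z$ for some $t_k\to\infty$. This implies $Z'\in Z+\mathfrak n$, where $\mathfrak n$ is the sum of the generalized eigenspaces of $\ad X$ with negative eigenvalues. As $Z'$ is semisimple, we have $\Ad(u)Z'=Z$ for some $u\in\exp\mathfrak n$. Since $e^{tX}ue^{-tX}\to1$, we may replace $\fc$ by $\Ad(u)\fc$ without changing the limit. Now both $X$ and $\fc$ lie in $\fz\oplus\Sl_6$, and projecting to $\Sl_6$ contradicts Proposition \ref{negative}.
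\end{proof}

\section{Chains of limits}

\subsection{Subalgebras and configurations of subspaces}

Let $\RR^n=F\oplus\langle e_1,\dots,e_m\rangle$ with $\dim F\geq2$, and let $e_i^*$ be the coordinate forms vanishing on $F$. Let $S\in\Sl_n$ act by a scalar $s$ on $F$ and by $s-i$ on $e_i$. The trace condition makes $s$ a positive rational number. To a tuple $U_\bullet=(U_1,\dots,U_m)$ of subspaces of $F$ we attach
\[\fu(U_\bullet)=\bigoplus_iU_i\otimes e_i^*,\qquad\h(U_\bullet)=\RR S\oplus\fu(U_\bullet),\qquad H(U_\bullet)=e^{\RR S}\big(1+\fu(U_\bullet)\big).\]
Products of elements of $\fu(U_\bullet)$ vanish, and $\ad S$ acts by $i$ on the $i$-th summand. The group $H(U_\bullet)$ is the identity component of an algebraic group with Lie algebra $\h(U_\bullet)$. It depends continuously on $U_\bullet$.

\begin{lema}\label{conj}
Let $g\in\GL_n(\RR)$ be such that $g\h(U_\bullet)g^{-1}$ contains $S$. Then $g$ preserves $F$, and $g\h(U_\bullet)g^{-1}=\h(gU_\bullet)$.
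\end{lema}
\begin{proof}
Write $g^{-1}Sg=\lambda S+u$ with $u\in\fu(U_\bullet)$. Comparing the multiple eigenvalues gives $\lambda=1$. Since $\ad S$ is invertible on $\fu(U_\bullet)$, we have $S+u=hSh^{-1}$ for some $h\in1+\fu(U_\bullet)$. Then $gh$ commutes with $S$, so it preserves $F$ and each line $\RR e_i$. Finally, $h$ normalizes $\h(U_\bullet)$ and is the identity on $F$.
\end{proof}

We now fix $U_1,\dots,U_{m-1}$ and let $R\subseteq\GL(F)$ be their common stabilizer. We write $\h(U)$ and $H(U)$ when the last subspace is $U$. The next lemma compares an orbit closure of $R$ with the corresponding closure in the variety of subalgebras.

\begin{lema}\label{slice}
Let $\OO=R\cdot U^0$ be an orbit, let $U^\infty\in\overline\OO$ and put $\fl=\h(U^\infty)$. There are a neighborhood $\cN$ of $\fl$ in the Grassmannian and a smooth map $\gamma:\cN\to\SL_n(\RR)$ with $\gamma(\fl)=1$ such that
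\[\gamma(\fk)^{-1}\,\fk\,\gamma(\fk)\in\{\h(U)\mid U\in\overline\OO\}\]
for every conjugacy limit $\fk\in\cN$ of $\h(U^0)$.
\end{lema}
\begin{proof}
Orbits of real algebraic groups are embedded submanifolds. So orbit maps have smooth local sections, and these extend smoothly to a neighborhood in the ambient manifold.

Choose $T(\fk)\in\fk$ depending smoothly on $\fk$, with $T(\fl)=S$ and $\tr T(\fk)^2=\tr S^2$. If $\fk$ is conjugate to $\h(U^0)$, then $T(\fk)$ is conjugate to $\pm S$, and the sign is positive for $\fk$ near $\fl$. A local section for the orbit of $S$ gives a smooth $\gamma_1$ such that $\gamma_1(\fk)^{-1}\fk\gamma_1(\fk)$ contains $S$. By Lemma \ref{conj} this subalgebra equals $\h(zU_1,\dots,zU_{m-1},zU^0)$ for some $z\in\GL(F)$.

The map $U_\bullet\mapsto\h(U_\bullet)$ is an embedding, so these subspaces are the values of smooth functions on $\cN$. A local section for the $\GL(F)$-orbit of $(U_1,\dots,U_{m-1})$ gives a smooth $\gamma_2$ whose inverse returns the first $m-1$ of them to their original position. Take for $\gamma$ the product $\gamma_1\gamma_2$, scaled to have determinant one. This proves the assertion for conjugates of $\h(U^0)$. It extends to their limits by continuity and the compactness of $\overline\OO$.
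\end{proof}

\subsection{A limit which is approached too slowly}

We choose the fixed subspaces so that $R$ acts as a two-dimensional vector group. The encoding of an algebra by graphs is the usual one from the theory of subspace problems; see \cite{Br}.

Let $\Lambda=\RR[\xi,\eta]/(\xi,\eta)^2$ and let $J$ be the nilpotent Jordan block of size three. Make $M=\RR^3\oplus\RR^3$ a $\Lambda$-module by
\[\xi(v,w)=(0,v),\qquad\eta(v,w)=(0,Jv).\]
Put $E=\Lambda\oplus M$ and choose a basis $b_1=1,b_2,\dots,b_9$ of $E$. Let $c_j:E\to E$ be the $\Lambda$-linear map which kills $M$ and sends $1$ to $b_j$. An operator $T$ commuting with all the $c_j$ satisfies $T(1)=c_1T(1)\in\Lambda$ and $T(b_j)=c_jT(1)=T(1)b_j$. So the commutant of the $c_j$ is $\Lambda$.

Let $F=E\oplus E$ and $m=n-18\geq13$. For $U_1,\dots,U_{12}$ take $E\oplus0$, $0\oplus E$, the diagonal and the graphs of the $c_j$. For $12<i<m$ take $U_i=F$. Then $R=\Lambda^\times$, acting diagonally.

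Let $U^0=\RR^3\oplus0\subseteq M\subseteq E\oplus0$. Its orbit $\OO$ consists of the subspaces
\[U(x,y)=(1+x\xi+y\eta)U^0=\text{graph of }xI+yJ.\]
Up to signs and repetitions, the nonzero Pl\"ucker coordinates of $U(x,y)$ are
\[1,\quad x,\quad y,\quad x^2,\quad xy,\quad y^2,\quad x^3.\]
Let $U^\infty=\lim_{\tau\to\infty}U(\tau^2,\tau^3)$. Only the last two coordinates survive at this point, so $U^\infty\notin\OO$. We will use two properties of a small neighborhood of $U^\infty$ in $\overline\OO$.
\begin{enumerate}
\item[(i)] At the points $U(x,y)$ of this neighborhood, $|x|^3$ and $y^2$ are large and comparable. Hence the local coordinate $xy/y^2$, which vanishes at $U^\infty$, has size comparable to $|y|^{-1/3}$.
\item[(ii)] A point of the neighborhood outside $\OO$ is determined by the limiting value of $x^3/y^2$. This value is unchanged by a translation of $(x,y)$, so such a point is fixed by $R$.
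\end{enumerate}

\begin{prop}\label{slow}
Let $\fk$ be a conjugacy limit of $\h(U^0)$. If $\fl=\h(U^\infty)$ is a one-parameter limit of $\fk$, then $\fk$ is conjugate to $\fl$.
\end{prop}
\begin{proof}
By Lemma \ref{flow} we may assume that $\fk_t=e^{tX}\fk e^{-tX}$ converges to $\fl$ with error $O(1/t)$. For $t\geq t_0\gg0$ put $\gamma_t=\gamma(\fk_t)$, with $\gamma$ as in Lemma \ref{slice}, and write $\gamma_t^{-1}\fk_t\gamma_t=\h(U(t))$. Since $\gamma$ is smooth,
\[\tag{$**$}\operatorname{dist}(U(t),U^\infty)=O(1/t).\]

The element $g_t=\gamma_t^{-1}e^{(t-t_0)X}\gamma_{t_0}$ conjugates $\h(U(t_0))$ to $\h(U(t))$. By Lemma \ref{conj} it acts on $F$ through $\Lambda^\times$, say by $\rho(t)\big(1+a(t)\xi+b(t)\eta\big)$, and $U(t)=g_tU(t_0)$. The curve $\fk_t$ has bounded velocity, so
\[\dot g_tg_t^{-1}=-\gamma_t^{-1}\dot\gamma_t+\gamma_t^{-1}X\gamma_t\]
is bounded. Its restriction to $F$ is $\dot\rho/\rho+\dot a\xi+\dot b\eta$. Therefore $b(t)=O(t)$.

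If $U(t_0)\in\OO$, it follows that $U(t)=U(x(t),y(t))$ with $y(t)=O(t)$. By (i), the distance from $U(t)$ to $U^\infty$ is then at least a positive constant times $t^{-1/3}$. This contradicts $(**)$. So $U(t_0)\notin\OO$, and by (ii) the curve $U(t)$ is constant. Hence $U(t_0)=U^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $H=H(U^0)$ and $L=H(U^\infty)$. The groups $H(U(\tau^2,\tau^3))$ are conjugate to $H$ in $\SL_n(\RR)$ and converge to $L$.

Suppose that a chain as in the statement exists. Since $\dim H=\dim L$, Lemma \ref{dim} shows that all the $L_j$ have the same dimension and that their Lie algebras also form a chain of one-parameter limits. In particular each of these algebras is a conjugacy limit of $\h(U^0)$. By Proposition \ref{slow} and descending induction, all of them are conjugate to $\fl$. But then Lemma \ref{conj} gives $U^\infty\in\OO$, a contradiction.
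\end{proof}

\end{document}
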